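# Measuring the hadronic background to inclusive quarkonium photoproduction in proton-lead collisions at the LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

Inclusive quarkonium photoproduction can be selected in proton-lead collisions by requiring a rapidity gap and no neutron on the lead-going side. The hadronic background has been estimated with an event generator, without the neutron veto or hard diffraction, at 0.001–0.1 of the signal. We show, within Glauber theory, that it can be measured in the same data set from events with a gap on the proton-going side. Up to one interference term, the two topologies have equal single-collision cross sections for any production mechanism and any nuclear density. In the model behind the existing estimate, the background cancels exactly in their difference. When further collisions break the symmetry, we derive a sharp two-sided bound, in terms of three measured yields, on the non-diffractive background that passes the neutron veto. At most a fraction $c/(2-c)$ of it survives subtraction, where $c$ is the zero-neutron fraction of the gap-selected background. The method extends to hard diffraction, including coherent Pomeron exchange, where we compute the interference term in closed form and estimate it to be a 30–40% correction.

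## 1 Introduction

Photoproduction data discriminate well between models of quarkonium production, but those from HERA stop at transverse momenta $P_T\simeq10$ GeV [1]. Lansberg, Lynch, Van Hulse and McNulty have shown that $p$Pb collisions at the LHC can double this reach [2]. Hadroproduction exceeds the signal by a factor of $10^2$ to $10^4$. They suppress it with a rapidity gap and a cut on the 80–100% centrality class, and find background-to-signal ratios $B/S$ of order 0.001 at low $P_T$ and 0.1 at large $P_T$.

Three questions remain open in that study and in its follow-up [3].

1. The ratios rest on the far tail of a simulated gap distribution. The background is to be subtracted with a template fit, which needs its shape in the signal region.
2. A veto on neutrons in the zero-degree calorimeter (ZDC) is proposed as the most powerful cut, but the background that passes it is not quantified.
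3. The simulation describes no hard-diffractive sample. Coherent Pomeron exchange leaves both a gap and an intact ion.

We address all three with one observation. A gap on either side of a $p$Pb event selects collisions with very few nucleons, and a collision of two nucleons is forward-backward symmetric. The photon fluxes of the two beams, in contrast, differ by a factor $Z^2$. Events with the gap on the proton side thus provide a background sample that is already normalised. Our main result, Eq. (10), uses neutron counting to retain control of this normalisation when several nucleons take part.

Section 2 reviews earlier work and defines the selections. Section 3 sets out the framework and derives the symmetry. Section 4 determines the background and discusses the effects that we neglect. Section 5 concludes. All results are analytic.

## 2 Rapidity gaps in $p$Pb collisions at the LHC

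Section 2.1 recalls related studies and Section 2.2 introduces the event samples.

### 2.1 Earlier studies

CMS has measured inclusive gap distributions on both sides of $p$Pb events [4]. Photon and coherent Pomeron exchange were compared for hard processes in Ref. [5] and for soft ones in Ref. [6]. The closest work to ours is that of Khoze and Ryskin [7]. They showed that hadronic gap events come from the nuclear edge, and remarked that the incoherent soft cross sections of the two topologies should be of the same order. Their calculation is a model prediction and does not use one topology to subtract the other.

Neutron-tagged events have served as background templates in exclusive photoproduction [8], and forward neutrons have been proposed as a counter of wounded nucleons [9]. ATLAS has observed hard photonuclear events in which the struck ion emits no neutron [10], so colour exchange can pass a ZDC veto. We are not aware of an earlier derivation of the bound (10).

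### 2.2 Signal and mirror selections

We work in the nucleon-nucleon centre-of-mass frame, with the proton moving towards positive pseudorapidity $\eta^*$. Consider a lead-side interval $-\eta_2<\eta^*<-\eta_1$ and its proton-side image $\eta_1<\eta^*<\eta_2$.

- The **signal selection** $\Sigma$ requires a quarkonium in a given bin of $P_T$ and $y^*$, an empty lead-side interval and an occupied proton-side interval.
- The **mirror selection** $\bar\Sigma$ is obtained by reversing all rapidities, including that of the quarkonium.

Both selections are azimuthally symmetric and do not distinguish isospin partners. We neglect hadronic events with a gap on both sides of the hard collision.

Each sample is split according to whether the lead-side ZDC sees no neutron ($0$) or at least one ($X$). The hadronic yields are $B=B_0+B_X$ in $\Sigma$ and $\bar B=\bar B_0+\bar B_X$ in $\bar\Sigma$. The signal emits a neutron with probability $10^{-4}$ [2], so $B_X$ is measured directly. The same holds for $\bar B_0$ and $\bar B_X$, after the corrections of Section 4.4. The unknown is $B_0$.

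## 3 Theoretical set-up

Section 3.1 lists our assumptions. Sections 3.2 and 3.3 treat one and several inelastic collisions.

### 3.1 Assumptions

Let $\mathbf b$ be the position of the proton, $\mathbf s_j$ those of the nucleons, and $T(\mathbf s)$ the nuclear thickness, normalised to $A$. We use Glauber theory [11] in the following form.

**(A1)** The nucleons are frozen during the collision. A nucleon that does not collide inelastically multiplies the amplitude by the elastic $S$-matrix $\mathcal S(\mathbf b-\mathbf s_j)$. The amplitudes for quarkonium production on a nucleon are arbitrary, apart from rotation and isospin invariance.

**(A2)** Further inelastic collisions add particles to those of the hard one. Their number is Poisson distributed with mean
$$\chi(b)=\int d^2s\,T(\mathbf s)\,G(\mathbf b-\mathbf s),\qquad G=1-|\mathcal S|^2 .$$
Each independently leaves the lead-side interval empty with probability $g$, and the proton-side interval empty with probability $\bar g$.

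A wounded nucleon radiates mostly on its own side [12], so we take $g\le\bar g<1$. Neither value is needed, and they may be very different.

**(A3)** The probability $u_n$ that $n$ broken nucleons send no neutron into the ZDC does not depend on the particles seen at $|\eta^*|<\eta_2$. It satisfies
$$u_{n+m}\le u_n u_m . \tag{1}$$

The first part is limiting fragmentation. Equation (1) is an equality if wounded nucleons emit neutrons independently. It also holds if they deposit independent, non-negative excitation energies whose sum must stay below a fixed threshold.

**(A4)** In the region $\chi\sim1$, which dominates gap events, $T(b)\propto e^{-b/d}$, with $d$ much smaller than the radius $R$ of that region.

### 3.2 Single collisions

Let $\mathcal A_f(\mathbf r)$ be the amplitude for a proton-nucleon collision at impact parameter $\mathbf r$ to produce the state $f$. Define $h_\Sigma(r)=\sum_{f\in\Sigma}|\mathcal A_f(\mathbf r)|^2$, averaged over spins. With $\mathbf r_j=\mathbf b-\mathbf s_j$, the nuclear amplitude for one inelastic collision is
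$$\sum_j\mathcal A_f(\mathbf r_j)\prod_{k\ne j}\mathcal S(\mathbf r_k). \tag{2}$$

We square it and sum over all nuclear final states by closure. If the struck nucleon breaks up, different $j$ lead to orthogonal states. If it stays intact, they interfere. The cross section is $D+I$, where $I$ collects the interference terms and
$$D(\Sigma)=\int d^2r\,h_\Sigma(r)K(r),\qquad K(r)=\Big\langle\sum_j\prod_{k\neq j}\big|\mathcal S(\mathbf r+\mathbf s_j-\mathbf s_k)\big|^2\Big\rangle . \tag{3}$$
The average is over the nuclear ground state, with any correlations. The kernel $K$ does not depend on the selection.

Now rotate a $pp$ collision by $\pi$ about the transverse axis that is perpendicular to $\mathbf r$ and passes midway between the protons. This exchanges the protons, preserves $r$ and maps $\Sigma$ onto $\bar\Sigma$. Hence $h_{\bar\Sigma}(r)=h_\Sigma(r)$.

For a $pn$ collision, the same rotation followed by the isospin rotation $p\leftrightarrow n$ restores the initial state and gives the same equality. It therefore holds separately for the proton and neutron terms of Eq. (3), and
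$$D(\bar\Sigma)=D(\Sigma)\equiv D . \tag{4}$$

Only (A1) has been used. Equation (4) holds bin by bin, for singlet and octet production, for feed-down, and for diffractive as well as non-diffractive collisions.

### 3.3 Several collisions

Under (A2), the cross section for a hard collision in $\Sigma$ accompanied by $n-1$ others is, before any veto on the latter,
$$w_n=\int d^2b\int d^2s\;T(\mathbf s)\,h_\Sigma(\mathbf b-\mathbf s)\,\frac{\chi^{n-1}e^{-\chi}}{(n-1)!}. \tag{5}$$
It is the same for $\bar\Sigma$, because $h_{\bar\Sigma}=h_\Sigma$. Leaving intact-nucleon events to Section 4.3, we have
$$B=\sum_{n\ge1} w_ng^{n-1},\qquad B_0=\sum_{n\ge1} w_nu_ng^{n-1}. \tag{6}$$
The mirror yields follow by $g\to\bar g$.

Under (A4), $T(\mathbf b-\mathbf r)=T(b)e^{\mathbf k\cdot\mathbf r}$ with $\mathbf k=\hat{\mathbf b}/d$. Convolution of $T$ with a profile $h$ then multiplies it by $\hat h=\int d^2r\,e^{\mathbf k\cdot\mathbf r}h(\mathbf r)$. Thus $\chi=\hat GT$ and $d^2b=2\pi Rd\;d\chi/\chi$. Integrating over $\chi$ gives
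$$w_n=2\pi Rd\;\frac{\hat h_\Sigma}{\hat G}=D\qquad\text{for every } n. \tag{7}$$

## 4 Determination of the hadronic background

Sections 4.1–4.3 treat increasingly general backgrounds. Section 4.4 deals with photon-induced events in the mirror sample. Section 4.5 collects the results and Section 4.6 discusses their limits.

### 4.1 Symmetric superposition

In Ref. [2], a background event is one hard $pp$ event superposed on independent minimum-bias events. The centrality cut acts only on their number.

The distribution of each sub-event is mirror invariant, and so is that of their union. Therefore $B=\bar B$ for any distribution of the number of collisions, any centrality class and any gap size.

The difference of the two yields contains none of this background, whatever the generator or its tune. Its variance is $S+2B$, which is the precision assumed in Ref. [2] for a template fit, but no template is needed.

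### 4.2 Asymmetric collisions and the zero-degree calorimeter

Real $p$Pb events are not symmetric. Equations (6) and (7) give $\bar B/B=(1-g)/(1-\bar g)$, which can be well above one. Neutron counting constrains this unknown factor. Define
$$c=\frac{B_0}{B},\qquad \bar c=\frac{\bar B_0}{\bar B},\qquad H=\frac{\bar B_0\,\bar B}{\bar B_X}. \tag{8}$$
For any $g\le\bar g<1$, we claim that
$$B_0\le \bar B_0\qquad\text{and}\qquad\frac1{B_0}-\frac1{B}\;\le\;\frac1{\bar B_0}-\frac1{\bar B}. \tag{9}$$
Equivalently,
$$\boxed{\;B_0^{*}\equiv\tfrac12\Big(\sqrt{B_X^2+4HB_X}-B_X\Big)\;\le\;B_0\;\le\;\bar B_0\;} \tag{10}$$
Both ends depend only on the measured yields $B_X$, $\bar B_0$ and $\bar B_X$.

**Derivation.** The first inequality in Eq. (9) follows term by term from Eq. (6), and does not need (A4). For the second, let $F(x)=\sum_{n\ge1}u_nx^{n-1}$. By Eq. (7),
$$B=\frac D{1-g},\qquad B_0=DF(g),\qquad\bar B=\frac D{1-\bar g},\qquad\bar B_0=DF(\bar g).$$

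The coefficient of $x^k$ in $F'$ is $(k+1)u_{k+2}$. That in $F^2$ is $\sum_{n=1}^{k+1}u_nu_{k+2-n}$, whose $k+1$ terms are each at least $u_{k+2}$ by Eq. (1). Hence $F'\le F^2$ on $[0,1)$. Integrating $F'/F^2$ from $g$ to $\bar g$ gives
$$\frac1{B_0}-\frac1{\bar B_0}=\frac1D\Big[\frac1{F(g)}-\frac1{F(\bar g)}\Big]\le\frac{\bar g-g}{D}=\frac1B-\frac1{\bar B},$$
which is the second inequality.

With $B=B_0+B_X$, it reads $B_0(B_0+B_X)\ge HB_X$. Solving this quadratic gives Eq. (10).

**Sharpness.** For independent emission, $u_n=u_1^n$, one has $F'=F^2$ and $B_0=B_0^*$ exactly. The combination $1/B_0-1/B$ is then mirror invariant to all orders in the number of collisions. The other end is reached when $u_n=0$ for $n\ge2$.

**Dependence on the nuclear profile.** For arbitrary $w_n$, Eq. (6) gives
$$\frac1{B_0}-\frac1B=\frac{1-u_1}{u_1w_1}+g\,\frac{w_2}{w_1^2}\Big(1-\frac{u_2}{u_1^2}\Big)+\mathcal O(g^2).$$
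The linear coefficient is non-negative and vanishes for independent emission. Assumption (A4) therefore matters only from second order in $g$ and $\bar g$.

**Accuracy.** Since $B_0^*\le B_0$,
$$B_0^*=\frac{HB_X}{B_0^*+B_X}\ge\frac{HB_X}{B}=\frac{1-c}{1-\bar c}\,\bar B_0\ge(1-c)\bar B_0 .$$
Let $t=B_0^*/\bar B_0$, and estimate the background by the harmonic mean of the two ends, $\hat B_0=2t\bar B_0/(1+t)$. The ratio $\hat B_0/B_0$ lies between $2t/(1+t)$ and $2/(1+t)$, so
$$\frac{|\hat B_0-B_0|}{B_0}\le\frac{1-t}{1+t}\le\frac{c}{2-c}. \tag{11}$$

At fixed $t$, the subtraction adds a variance $4t^2\bar B_0/(1+t)^2\le B_0$. The variance of the extracted signal is thus at most $S+2B_0$. Zero-neutron events are a subset of the 80–100% class. For the same gap cut, this variance is therefore no larger than that of Section 4.1.

**The neutron veto alone.** With no gap requirement one sets $g=1$. The fraction of all hadroproduction that has no neutron is then $\epsilon_1F(1)$, where $\epsilon_1$ is the single-collision fraction. Equation (1) gives
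$$\epsilon_1u_1\le\epsilon_{0n}\le\frac{\epsilon_1u_1}{1-u_1}. \tag{12}$$
Appendix A gives $\epsilon_1\simeq0.010$. The rejection below the per-mil level anticipated in Ref. [2] thus requires $u_1\lesssim0.1$.

### 4.3 Hard diffraction

Suppose now that the struck nucleon stays intact in a fraction $f$ of the single collisions in $\Sigma$. These events do not obey (A3). The coherent ones emit no neutron at all, so $B_X$ cannot reveal them.

They can be large. By Appendix A, their yield is about $0.019\,f_{\rm gap}$ times the total hadroproduction yield, where $f_{\rm gap}$ is the fraction of $pp$ quarkonium events that are diffractive and pass the gap cut. At large $P_T$, a value as small as $f_{\rm gap}=5\times10^{-4}$ already gives $B/S\simeq0.1$.

The mirror sample does contain their counterparts. There the beam proton is intact and the struck nucleon is broken, so (A3) applies. The expressions for $\bar B$ and $\bar B_0$ in Section 4.2 hold with the full $D$.

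Let $c=(1-g)F(g)$ now denote the zero-neutron fraction of broken-nucleon events. It can be measured at a smaller lead-side gap, where non-diffractive hadroproduction dominates, up to a correction of the order of the change in $g$. Applying Eq. (9) to $DF(g)$ and $D/(1-g)$ gives
$$\frac{1-c}{1-\bar c}\,\frac{\bar B_0}{c}\;\le\;\frac{D}{1-g}\;\le\;\frac{\bar B_0}{c}. \tag{13}$$

The only missing piece is $I$. The cross term between nucleons $j$ and $k$ in the square of Eq. (2) is
$$\mathcal A_f(\mathbf r_j)\mathcal S^*(\mathbf r_j)\;\mathcal A_f^*(\mathbf r_k)\mathcal S(\mathbf r_k)\prod_{l\ne j,k}|\mathcal S(\mathbf r_l)|^2 .$$
For independent nucleons and large $A$, its average factorises:
$$I=\sum_{f\ \rm intact}\int d^2b\;e^{-\chi(b)}\Big|\int d^2s\,T(\mathbf s)\,(\mathcal A_f\mathcal S^*)(\mathbf b-\mathbf s)\Big|^2\;\ge0 . \tag{14}$$

Writing $I=\delta fD$, the total background in $\Sigma$ is
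$$B=(1+f\delta)\,\frac{D}{1-g}, \tag{15}$$
up to corrections of relative order $g$ in the term $f\delta$. Closure has summed over all nuclear final states, so Eq. (15) includes coherent Pomeron exchange, bound excitations and break-up. It is to be subtracted from the yield in $\Sigma$ summed over neutron classes.

Appendix A derives $\delta$ in closed form for Gaussian profiles with measured slopes. The result is $\delta=0.30$–$0.40$ for $d=0.70$–$0.55$ fm. This value is a model estimate. If the hard process factorises from the Pomeron exchange, it does not depend on the production mechanism.

### 4.4 Photon-induced events in the mirror sample

Two photon-induced processes enter $\bar\Sigma$.

The first is photoproduction on the ion by a photon from the proton. At equal photon energy fraction $x$, its ratio to the signal is
$$\kappa(x)=\frac{A}{Z^2}\,R_A\,\phi(x), \tag{16}$$
where $R_A$ is the nuclear modification factor of the photoproduction cross section and $\phi$ is the flux ratio of Appendix B. At $x=10^{-3}$, $\kappa=0.033R_A$. These events mostly emit neutrons, so they enter $\bar B_X$ and affect Eq. (10) mainly through $H$.

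The second is diffractive photoproduction on the proton with activity in the lead-side interval. Its size is the diffractive fraction, about 10% for $J/\psi$ [2], times the probability that such an event fails the lead-side gap cut. It enters $\bar B_0$ and must be calculated along with the signal.

Both corrections are proportional to photoproduction cross sections and are expected at the percent level. The subtraction is therefore useful where $B/S$ exceeds a few percent, notably at large $P_T$. At $B/S\sim10^{-3}$ it brings no gain.

### 4.5 Residual background

Table 1 gives the largest hadronic residual after subtraction. The last two rows follow from Eqs. (13) and (15), with $\bar c\ge0$ and the harmonic mean of the two ends as the estimate. The value $c=1/4$ is only an illustration, since $c$ is to be measured.

**Table 1.** Largest residual, as a fraction of the background being subtracted.

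| Background | Residual | For $c=1/4$ |
|---|---|---|
| Model of Ref. [2] | $0$ | $0$ |
| Non-diffractive, any $\bar g\ge g$ | $c/(2-c)$ of $B_0$ | 14% |
| Diffractive, $f=1$, $0.3\le\delta\le0.4$ | $(0.1+1.3c)/(2.7-1.3c)$ of $B$ | 18% |
| Unknown mixture, $\delta\le0.4$ | $(0.4+c)/(2.4-c)$ of $B$ | 30% |

The large-$P_T$ ratio of 0.1 found in Ref. [2] becomes zero in the model used there. With arbitrary asymmetry, a non-diffractive ratio $B_0/S=0.1$ is reduced to at most $0.1\,c/(2-c)$, or 0.014 in our illustration.

### 4.6 Discussion of neglected effects

The bounds hold within (A1)–(A4). Table 1 does not include the following effects.

**Fluctuations of the proton.** With Good–Walker eigenstates $i$ and $j$ for the proton and the nucleon, the rotation gives $h^{ij}_{\bar\Sigma}=h^{ji}_\Sigma$, while $K$ depends on $i$ alone. Equation (4) survives if $h_\Sigma^{ij}$ is symmetric, as it is when non-diffractive collisions depend only on the product of the two couplings. For single diffraction we expect a violation of the order of the relative variance of the cross section, about 10% [13].

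**Other dynamical effects.** We omit rescattering of the produced partons, Fermi motion and photon-Pomeron interference.

**Acceptance.** The centre-of-mass frame moves with rapidity 0.465 in the laboratory. The common window is $|\eta^*|<4.7$ for CMS, which shortens the lead-side veto by 0.9 units. Detector response and pile-up must be corrected separately for the two orientations.

## 5 Conclusion and Outlook

We have shown that the hadronic background to inclusive quarkonium photoproduction in $p$Pb collisions can be determined from events with a gap on the proton side. The background model of Ref. [2] cancels exactly. For asymmetric multiple collisions, three measured yields confine the non-diffractive background that passes the neutron veto to the interval (10). This interval is sharp under our assumptions and needs no generator and no model of nuclear de-excitation beyond (A3).

Hard diffraction is included at the cost of one measured number, $c$, and one computed number, $\delta$. We have not predicted $c$, and $\delta$ remains model dependent. Both $c$ and the mirror yields could be studied in the existing 8.16 TeV data. Nothing in the derivation is specific to quarkonium, so the method also applies to open heavy flavour and jets.

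## Appendix A: Interference term

We use the usual impact-parameter description of hard diffraction [14]:
$$\mathcal S(r)=1-e^{-r^2/2\beta_{\rm el}},\qquad\mathcal A_f(\mathbf r)\propto e^{-(\mathbf r-\boldsymbol\rho)^2/2\beta_P}\,\mathcal S(r).$$
The position $\boldsymbol\rho$ of the active gluon in the proton is summed incoherently, with a Gaussian weight of variance $\beta_g$ per direction. We take $\beta_{\rm el}=0.77$ fm² from elastic $pp$ scattering [15], $\beta_P=0.21$ fm² from diffractive deep-inelastic scattering [16] and $\beta_g=0.18$ fm² from exclusive $J/\psi$ photoproduction [17]. Longitudinal momentum transfer, which would reduce $I$, is neglected.

Under (A4), $\int d^2b\,T^me^{-\hat GT}=2\pi Rd/\hat G^m$ for $m=1,2$. Equations (7) and (14) then give
$$\delta=\frac{\big\langle\big(\int d^2r\,e^{\mathbf k\cdot\mathbf r}\mathcal A_f\mathcal S\big)^2\big\rangle_\rho}{\hat G\,\big\langle\int d^2r\,e^{\mathbf k\cdot\mathbf r}\mathcal A_f^2\big\rangle_\rho}.$$

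Expand $\mathcal S^2=\sum_{n=0}^2e_n\,e^{-nr^2/2\beta_{\rm el}}$ with $e_n=(1,-2,1)$. All integrals are now Gaussian. First,
$$\hat G=2\pi\beta_{\rm el}P,\qquad P=2e^{\beta_{\rm el}k^2/2}-\tfrac12e^{\beta_{\rm el}k^2/4}.$$

In the average in the denominator, $\mathbf r$ has variance $\beta=\beta_g+\beta_P/2$. This average equals $\pi\beta_PQ$, with
$$Q=\sum_ne_n\frac{\beta_n}{\beta}\,e^{\beta_nk^2/2},\qquad\frac1{\beta_n}=\frac1\beta+\frac n{\beta_{\rm el}}.$$

In the numerator, the two integration variables have variance $v=\beta_P+\beta_g$ and covariance $\beta_g$. With $\Lambda=v^2-\beta_g^2$, the numerator equals $(2\pi\beta_P)^2J$, where
$$J=\sum_{n,l}\frac{e_ne_l}{\Delta_{nl}}\exp\!\left[k^2\,\frac{v+\beta_g+\Lambda(n+l)/(2\beta_{\rm el})}{\Delta_{nl}}\right],\qquad\Delta_{nl}=1+\frac{v(n+l)}{\beta_{\rm el}}+\frac{\Lambda\,nl}{\beta_{\rm el}^2}.$$
Hence
$$\delta=\frac{2\beta_P}{\beta_{\rm el}}\,\frac{J}{PQ}. \tag{17}$$

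**Table 2.** Evaluation of Eq. (17), with $k=1/d$.

| $d$ (fm) | $P$ | $Q$ | $J$ | $\delta$ |
|---|---|---|---|---|
| $\infty$ | 1.500 | 0.1149 | 0.0369 | 0.12 |
| 0.70 | 3.647 | 0.2118 | 0.432 | 0.30 |
| 0.60 | 4.974 | 0.2583 | 0.854 | 0.36 |
| 0.55 | 6.196 | 0.2963 | 1.349 | 0.40 |

We take $d=0.6$ fm and $R=8.3$ fm as representative of lead. The diffractive yield in $p$Pb, divided by $A$ times that in $pp$, is then
$$(1+\delta)\,\frac{Rd}{A\beta_{\rm el}P}\,\frac{Q(d)}{Q(\infty)}\simeq0.019 .$$
For inclusive hadroproduction, $h\propto e^{-r^2/4\beta_g}$, and Eq. (7) gives
$$\epsilon_1=\frac{Rd\;e^{\beta_gk^2}}{A\beta_{\rm el}P}\simeq0.010 .$$

## Appendix B: Ratio of photon fluxes

The flux per unit charge squared at distance $b$ is proportional to $\zeta^2K_1^2(\zeta)/b^2$, with $\zeta=xm_Nb$. For $xm_Nb_0\ll1$, its integral over $b>b_0$ is $2\pi L$, where $L=\ln[1.123/(xm_Nb_0)]-1/2$.

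A photon from the proton strikes a nucleon at $\mathbf s$, so the relevant distance is $|\mathbf b-\mathbf s|$. The azimuthal average of $|\mathbf b-\mathbf s|^{-2}$ is $(b^2-s^2)^{-1}$. The integral therefore changes by $-\pi\ln(1-s^2/b_0^2)$, and
$$\phi(x)=1-\frac{\langle\ln(1-s^2/b_0^2)\rangle}{2L}.$$
For a uniform sphere of radius 7.1 fm and $b_0=7.8$ fm, the average is $-0.47$. At $x=10^{-3}$, $L=2.91$ and $\phi=1.08$.
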